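# A short proof that non-positively curved planar graphs are locally tessellating

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller proved that a planar graph with non-positive corner, vertex or face curvature is, under mild side conditions, infinite and locally tessellating. We give a short proof of the full statement. Each curvature hypothesis provides a weight on the corners. One application of Euler's formula to this weight shows that a Jordan curve meeting the graph in at most two vertices can enclose nothing but a path. Curves through zero, one and two vertices then give the theorem.

## 1. Introduction

Combinatorial curvature has been used to study tessellations of the plane for several decades, see for example [S, Hi, BP1, BP2]. The class of locally tessellating graphs [KP] admits unbounded faces as well. Keller [K] defined curvature for arbitrary locally finite planar graphs and discovered that, if it is non-positive, the tessellation axioms come essentially for free. His geometric and spectral results rest on this theorem, [K, Theorem 1].

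We reprove the theorem in full (Theorem 1 in Section 3) from two observations:

- **(1.)** If the corners carry a weight satisfying two linear inequalities, then a Jordan curve that meets the graph in at most two vertices encloses at most a path (Lemma 1).
- **(2.)** Each of Keller's three hypotheses provides such a weight (Lemma 2).

We briefly compare this with the original argument, which is the only earlier proof we know. It draws a Jordan curve through a degenerate face or pair of faces and extracts from its inside a subgraph bounded by a simply closed path. It then glues many copies of this subgraph to form a sphere and compares the curvatures before and after gluing, separately for faces and for vertices. This copy and paste method is developed further in [BGK]. We keep the Jordan curves, which are taken from [K, Lemma 1], and replace the rest by a single count inside the curve. No auxiliary surface is built, the enclosed subgraph needs no preparation, and the three hypotheses are treated together.

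The counting technique is classical. It goes back to Lyndon's curvature formula [LS, Section V.3] and to the weight test of Gersten [Ge] and Pride [P]. Our Proposition 1 is an elementary instance of the Gauss-Bonnet theorem for angled complexes [MW, Theorem 4.6]. Statements similar to (1.) appear in [Ho] for square disc diagrams and in [AF] for straight line drawings. Gauss-Bonnet formulas with boundary terms, for graphs already known to be tessellations, are given in [O]. Our contribution is to see that one such count yields all of Keller's theorem. None of these results is used below.

Section 2 fixes the notation and contains the count. Section 3 contains the theorem and its proof.

## 2. Definitions and a Gauss-Bonnet inequality

Throughout, $G$ is a connected graph embedded in $\mathbb R^2$. It has at least one edge, so that curvature is defined, and it may have loops and multiple edges. We assume that $G$ is *locally finite*: each point of the plane has a neighborhood meeting only finitely many edges. Hence bounded sets meet only finitely many edges.

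The components of $\mathbb R^2\setminus G$ are the *regions* of $G$, and their closures are the *faces*. We write $R_f$ for the region with closure $f$. The *degree* $|v|$ of a vertex is the number of edge ends at $v$, and $v$ is *terminal* if $|v|=1$.

We use three standard facts of plane topology, see [MT].

- **Jordan-Schoenflies theorem.** Every Jordan curve in $\mathbb S^2=\mathbb R^2\cup\{\infty\}$ is mapped to the equator by a homeomorphism of $\mathbb S^2$. In particular, it is the boundary of each of its two sides.
- **Local picture.** Up to homeomorphism, $G$ meets a small disc around a vertex $v$ in $|v|$ radii, and a small disc around any other point of $G$ in a diameter.
- **Euler's formula.** A finite graph in the plane with $n$ vertices, $m$ edges and $\ell$ components has $m-n+\ell$ bounded regions.

The $|v|$ open sectors of the small disc around $v$ are the *corners* at $v$, and they form the set $C_v$. The corners contained in $R_f$ form the set $C_f$. Their number is the *degree* $|f|$ of $f$, that is, the length of its boundary walk. Bounded faces have finite degree. (In [K], the corners of $f$ at $v$ are recorded as one pair $(v,f)$ with a multiplicity. Counting them one by one gives the same curvatures.)

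By the local picture, the faces containing an edge are the faces of the corners that border either one of its ends. In particular, edges meeting at a vertex of degree two lie in the same faces.

Let $v_c$ and $f_c$ be the vertex and the face of a corner $c$. With $1/\infty=0$, the corner, vertex and face *curvatures* are
$$
\kappa_C(c)=\frac1{|v_c|}-\frac12+\frac1{|f_c|},\qquad
\kappa_V(v)=\sum_{c\in C_v}\kappa_C(c),\qquad
\kappa_F(f)=\sum_{c\in C_f}\kappa_C(c).
$$
Their suprema are denoted by $\kappa_C(G)$, $\kappa_V(G)$ and $\kappa_F(G)$. For every vertex $v$ and every bounded face $f$, we have
$$
\kappa_V(v)=1-\frac{|v|}2+\sum_{c\in C_v}\frac1{|f_c|},\qquad
\kappa_F(f)=1-\frac{|f|}2+\sum_{c\in C_f}\frac1{|v_c|}. \tag{1}
$$

Paths may be finite, infinite in one or both directions, or closed. A *polygon* is a face that is homeomorphic to a closed disc and bounded by a closed path. An *infinigon* is a face that is bounded by a path and homeomorphic to a closed half plane or to the complement of an open disc. An *extended edge* is a path with at least two edges whose inner vertices have degree two and whose end vertices, if any, have larger degree. It is *regular* if it lies in two faces of infinite degree.

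Following [K], we call $G$ *locally tessellating* if it has the following properties.

- **(T1)** Each edge lies in exactly two faces.
- **(T2\*)** A non-empty intersection of two distinct faces is a vertex, an edge or a regular extended edge.
- **(T3\*)** Each face is a polygon or an infinigon.

If, in addition, extended edges do not occur in (T2\*), then $G$ is *strictly locally tessellating*.

A *weight* is a function $w$ from the corners to $[0,\tfrac12)$ such that

- **(W1)** $\sum_{c\in C_f}w(c)\ge 1$ for every bounded face $f$,
- **(W2)** $\sum_{c\in C_v}w(c)\le |v|/2-1$ for every vertex $v$.

One may think of $2\pi w(c)$ as the exterior angle at $c$. Note that (W2) forces $|v|\ge2$.

**Proposition 1 (Gauss-Bonnet inequality).** *Let $w$ be a weight. Let $H$ be a finite, non-empty subgraph of $G$ whose bounded regions are regions of $G$, and call the corners in these regions inner. For a vertex $x$ with degree $d(x)$ in $H$, put*
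$$
t(x)=1-\frac{d(x)}2+\sum_{c\in C_x,\ c\text{ inner}}w(c).
$$
*Then the sum of $t$ over the vertices of $H$ is at least $1$.*

*Proof.* Let $H$ have $n$ vertices, $m$ edges and $b$ bounded regions. The terms $1-d(x)/2$ add up to $n-m$. By (W1), the inner corners have total weight at least $b$. By Euler's formula, $n-m+b\ge1$. ∎

## 3. Non-positive curvature and the tessellation axioms

**Theorem 1** (Keller [K, Theorem 1])**.** *Let $G$ be a connected, locally finite planar graph for which one of the following holds:*

- **(a.)** *$\kappa_C(G)\le0$;*
- **(b.)** *$\kappa_V(G)\le0$, and $G$ has no loops or multiple edges;*
- **(c.)** *$\kappa_F(G)\le0$, no vertex is terminal, and all extended edges are regular.*

*Then $G$ is infinite and locally tessellating. It is strictly locally tessellating if the inequality in (a.) or (b.) is strict.*

The idea is to apply Proposition 1 to the inside of a Jordan curve. Vertices off the curve contribute at most $0$, and vertices on it contribute at most $1/2$. So the curve needs two vertices, and if it has only two, every estimate must be sharp.

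**Lemma 1 (Path lemma).** *Suppose that $G$ has a weight. Let $\gamma\subset\mathbb R^2$ be a Jordan curve that meets $G$ only in vertices, and in at most two of them. If some edge runs inside $\gamma$, then $\gamma$ contains two vertices, and the edges inside $\gamma$ form a path joining them.*

*Proof.* Let $H$ be the finite subgraph formed by the edges inside $\gamma$ and their end vertices. Its unbounded region $\Omega$ contains the outside of $\gamma$. Its bounded regions therefore lie inside $\gamma$ and contain no point of $G$, so they are regions of $G$. Thus Proposition 1 applies.

The graph $H$ cuts the small disc around a vertex $x$ of $H$ into $d(x)$ sectors. Let $k(x)$ of them lie in $\Omega$. The other $d(x)-k(x)$ sectors are the inner corners at $x$. Since $w<1/2$,
$$
t(x)\le 1-\frac{k(x)}2,\qquad\text{with equality only if } k(x)=d(x). \tag{2}
$$

If $x\notin\gamma$, then $d(x)=|x|$, so $t(x)\le0$ by (W2) and $w\ge0$. If $x\in\gamma$, then $k(x)\ge1$, so $t(x)\le1/2$. As the sum of $t$ is at least $1$, there are two vertices $u,v$ of $H$ on $\gamma$ with $t(u)=t(v)=1/2$, and $t$ vanishes at all other vertices. By (2), we get $d(u)=d(v)=1$.

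Follow $H$ from $u$ to the first vertex $x\neq u$ with $d(x)\ne2$. The region $\Omega$ lies on both sides of this path. If $d(x)\ge3$, then $k(x)\ge2$, and (2) gives $t(x)<0$, which is impossible. Hence $d(x)=1<|x|$, so $x$ lies on $\gamma$ and equals $v$. The path is thus a component of $H$. Any other component would avoid $\gamma$ and so be a component of $G$, but $G$ is connected. ∎

The curvature hypotheses supply the weight.

**Lemma 2.** *Under each of (a.), (b.) and (c.), the graph $G$ has a weight.*

*Proof.* In no case is there a terminal vertex, since such a vertex and its only corner have curvature at least $1/2$.

Under (a.) or (c.), all bounded faces satisfy $\kappa_F(f)\le0$. Put
$$w(c)=\frac12-\frac1{|v_c|}\in[0,\tfrac12).$$
Then (W2) is an equality, and by (1) the sum in (W1) equals $1-\kappa_F(f)\ge1$.

Under (b.), the two edges bordering a corner of a face $f$ span three distinct vertices of $f$, so $|f|\ge3$. Put
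$$w(c)=\frac1{|f_c|}\in[0,\tfrac12).$$
Then (W1) is an equality, and by (1) condition (W2) reads $\kappa_V(v)\le0$. ∎

*Proof of Theorem 1.* By Lemma 2, we may apply Lemma 1. We draw our curves through vertices along radii of the small discs. If a Jordan curve passes through a vertex from one corner to a different one, then there are edge ends on both of its sides, so some edge runs inside it.

**Curves through no vertex: $G$ is infinite.** Otherwise a large circle around $G$ would contradict Lemma 1.

**Curves through one vertex: (T1) and (T3\*).** Suppose that a face $f$ has two corners at a vertex $v$. Leave $v$ through one of them, run through $R_f$, and return through the other. This gives a Jordan curve that meets $G$ only in $v$, contrary to Lemma 1. So each face has at most one corner at each vertex. Since $|v|\ge2$, each edge end borders two distinct corners, and these belong to distinct faces. This is (T1).

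It also follows that the subgraph $f\cap G$ has degree two at each of its vertices. A component $p$ of it is thus a closed path or a two-sided infinite path. In the second case, $p$ tends to $\infty$ in both directions by local finiteness. So $p$ or $p\cup\{\infty\}$ is a Jordan curve in $\mathbb S^2$.

Let $U$ be the side of this curve that contains $R_f$. At each vertex of $p$, the sector on this side is the corner of $f$, so no edge leaves $p$ into $U$. As $G$ is connected, it does not meet $U$, and hence $U=R_f$. If $p$ is closed, then $U$ is the bounded side, because $G$ is infinite. By the Jordan-Schoenflies theorem, $f=U\cup p$ is a closed disc or a closed half plane with boundary $p$. This is (T3\*).

**Curves through two vertices: (T2\*).** Let $f\ne g$ be faces that intersect, so that $f\cap g$ is a subgraph of $G$. Given distinct vertices $u,v$ of $f\cap g$, join them by an arc through $R_f$ and by an arc through $R_g$. By Lemma 1, the edges inside the resulting Jordan curve form a path $q$ from $u$ to $v$.

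The first edge of $q$ is the only edge at $u$ inside the curve. It therefore borders the corners of both $f$ and $g$, and so lies in $f\cap g$. The inner vertices of $q$ have degree two in $G$, so all of $q$ lies in $f\cap g$. Hence $f\cap g$ is connected. As a part of the boundary of $f$, it is a vertex or a path.

A vertex $x$ of $f\cap g$ has degree two in $f\cap g$ if and only if $|x|=2$. Indeed, if two edge ends at $x$ lie in both faces, then they border both the corner of $f$ and the corner of $g$, and these two corners fill the disc around $x$. The converse was noted in Section 2. Consequently, $f\cap g$ is not a closed path, since it would then be all of the infinite graph $G$. So it is a vertex, an edge or an extended edge.

Suppose that it is an extended edge. Under (c.), it is regular by assumption. Under (a.) or (b.), an inner vertex $x$ satisfies
$$
\frac1{|f|}+\frac1{|g|}=\kappa_V(x)\le0,
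$$
so $|f|=|g|=\infty$, and it is regular again. This is (T2\*). If the inequality in (a.) or (b.) is strict, then $\kappa_V(x)<0$, which the displayed formula rules out. In that case no extended edge occurs, and $G$ is strictly locally tessellating. ∎

**Remark.** (a.) The proof does not need to know in advance that conditions (a.) and (c.) exclude loops and multiple edges. This too follows from Lemma 1. A loop or a pair of parallel edges is a Jordan curve. Pushing it slightly outwards, with its vertices fixed, gives a curve through at most two vertices that encloses a closed path.

(b.) The strict bound $w<1/2$ cannot be relaxed. Double one edge of the square lattice. The function $w(c)=1/|f_c|$ still satisfies (W1) and (W2), and it takes the value $1/2$ on the new face. The two squares next to that face meet in exactly two vertices, so (T2\*) fails.
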